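\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,booktabs,array}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cB}{\mathcal B}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A_5}
\newcommand{\eps}{\epsilon}
\newcommand{\sA}{\mathscr A}\newcommand{\sB}{\mathscr B}\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}\newcommand{\sH}{\mathscr H}\newcommand{\sI}{\mathscr I}

\newtheorem*{mainresult}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

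\title[Semisimplicity of Brauer algebras]{A short proof of the semisimplicity criteria for Brauer algebras of finite Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Luan found the nonzero parameters at which the Brauer algebra of a finite Coxeter type is semisimple. In five exceptional types their proof relies on machine calculations with large matrices. We give a shorter proof of the whole classification that can be checked by hand from published character tables of Weyl groups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The algebra $B_n(\delta)$ comes from Brauer's 1937 work on the invariants of orthogonal and symplectic groups \cite{Br}. Its basis consists of the perfect matchings on two rows of $n$ points, and $\delta$ is the value of a closed loop. Cohen, Frenk and Wales attached a similar algebra to each simply laced diagram \cite{CFW}, and folding produces algebras of the other finite types \cite{CL,CLY,LiuF,LiuG,LiuH,LiuI}.

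Rui and Rui--Si decided when $B_n(\delta)$ is semisimple \cite{Rui,RS}, building on \cite{HW,DWH}; see \cite{GW} for a recent approach. Liu and Luan settled all finite types in \cite{LL} and applied the answer to BMW algebras in \cite{LL2}. Type $\sC$ is also treated in \cite{Km}. The proof in \cite{LL} uses a computer for determinants of degree up to $1080$ in type $\sE_6$, ranks of matrices of order up to $2835$ in type $\sE_7$, a model of dimension $22680$ in type $\sE_8$, $650$ determinant evaluations in type $\sF_4$, and spectral projectors in type $\sH_4$. We remove all these calculations. Our only numerical input comes from the character tables of Frame \cite{Fr1,Fr2} and the branching tables of Alvis \cite{Al}.

For $n\ge2$, let $Z(n)$ be the set of integers in $[4-2n,n-2]$ other than the odd integers $z\le 3-n$. Put
\[
 Q_+=\tfrac12(\delta^2+\delta-2),\qquad Q_-=\tfrac12(\delta^2-\delta).
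\]
The sets $S_6,S_7,S_8$ and $S_F$ are given in Sections~\ref{ss:E} and~\ref{ss:F}, and the dihedral notation in Section~\ref{ss:I}.

\begin{mainresult}[Liu--Luan]
Let $\delta\in\C^\times$. Each Brauer algebra in the following table is semisimple exactly when the condition beside it holds.
\end{mainresult}

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Type&Condition&Proof\\\midrule
$\sA_{n-1}$, $n\ge2$&$\delta\notin Z(n)$&Theorem~\ref{thm:A}\\
$\sB_n$, $n\ge2$&$\delta\notin Z(n+1)\cup2Z(n)$&Theorem~\ref{thm:BD}\\
$\sC_1$&none&Theorem~\ref{thm:C}\\
$\sC_n$, $n\ge2$&$Q_+,Q_-\notin Z(n)$&Theorem~\ref{thm:C}\\
$\sD_n$, $n\ge4$&$\delta\notin Z(n)\cup2Z(n)$&Theorem~\ref{thm:BD}\\
$\sE_\kappa$, $\kappa=6,7,8$&$\delta\notin S_\kappa$&Theorem~\ref{thm:E}\\
$\sF_4$&$\delta\notin S_F$&Theorem~\ref{thm:F}\\
$\sG_2$ and $\sI_2(4)$&$\delta\notin\{-2,1\}$&Sections~\ref{ss:G}, \ref{ss:I}\\
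$\sH_3$&$\delta^2\notin\{-12,-4,-1,1,3,4\}$&Theorem~\ref{thm:H3}\\
$\sH_4$&$\delta^2\notin\{-44,-16,-14,-11,-8,-4,1,4,8,11,13,16\}$&Theorem~\ref{thm:H4}\\
$\sI_2(m)$, odd $m\ge3$&$P_{m,q}\ne0$ for all $q\mid m$&Theorem~\ref{thm:I}\\
$\sI_2(2k)$, $k\ge3$&$Q^{(1)}_{k,q}\ne0$ for odd $q\mid k$, and $\det T_{k,q}\ne0$ for $q\mid k$&Theorem~\ref{thm:I}\\
\bottomrule
\end{tabular}
\end{center}

The algebras have layers indexed by sets $Y$ of orthogonal roots. Our main tool, Proposition~\ref{prop:main}, turns a singular layer into a system of linear equations in a Weyl group representation, one for each root of $Y$ that survives a preliminary contraction. The sum of these equations is the central character condition of \cite{LL}. Used separately, they say more, and this is what replaces the matrix calculations in type $\sE$. They also handle types $\sB$ and $\sD$ without walled Brauer algebras.

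Several ideas are borrowed. Contracting a kernel vector and restricting to a smaller algebra are the methods of \cite{DWH,Rui}, and contraction is used in type $\sE$ in \cite{LL}. The use of class sums on singleton layers comes from \cite{HW,LL}. Our arguments in types $\sC$, $\sG_2$, $\sH_3$ and $\sI_2(m)$ are condensed forms of those in \cite{LL}. No lemma of that paper is assumed.

Section~\ref{s:prelim} recalls the layers and derives the equations. Section~\ref{s:classical} treats the classical types, and Section~\ref{s:exc} the exceptional and dihedral types.

\section{Definitions and preliminaries on layers}\label{s:prelim}

\subsection{The algebras}
Throughout, $\delta\ne0$. Let $\Phi$ be a simply laced root system with Weyl group $W$. We identify a root with its negative and write $a\sim b$ if $(a,b)=\pm1$. For a set $X$ of roots, $X^\perp$ is the subsystem orthogonal to $X$. In type $\sD_n$, the roots $\eps_i-\eps_j$ and $\eps_i+\eps_j$ are called \emph{mates}. We write $J$ for a square matrix of ones.

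The algebra $\Br(\Phi)$ has generators $r_i,e_i$ for each node, with $r_i^2=1$, $r_ie_i=e_ir_i=e_i$ and $e_i^2=\delta e_i$. Generators at distinct nonadjacent nodes commute, and at adjacent nodes
\[
 r_ir_jr_i=r_jr_ir_j,\qquad r_jr_ie_j=e_ie_j,\qquad r_ie_jr_i=r_je_ir_j.
\]
Conjugation by $W$ gives elements $r_a,e_a$ for every root $a$. Those belonging to orthogonal roots commute, and we put $e_X=\prod_{a\in X}e_a$ for an orthogonal set $X$.

A \emph{folded} algebra is generated by the products of the $r_i$, and of the $e_i$, over the parts of a partition of an ambient diagram. For
\[
 \sB_n\subset\sD_{n+1},\qquad \sC_n\subset\sA_{2n-1},\qquad \sF_4\subset\sE_6,\qquad \sG_2\subset\sD_4,
\]
the parts are the orbits of the diagram automorphism $\sigma$. For $\sH_3\subset\sD_6$ and $\sH_4\subset\sE_8$ they are the pairs of \cite[Theorems~1.1--1.2]{LiuH}. For $\sI_2(m)\subset\sA_{m-1}$ they are the odd and the even nodes. These are the models used in \cite{LL}. The papers cited in the introduction identify them with the algebras defined by presentations.

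\subsection{Layers and pairings}
A \emph{layer} with index set $\cB$, finite group $H$ and \emph{pairing} $\Gamma\in\operatorname{Mat}_\cB(\C H)$ is the space $\operatorname{Mat}_\cB(\C H)$ with product $x\circ y=x\Gamma y$. The following test is standard; compare \cite[Theorem~3.8]{GL}.

\begin{lemma}\label{lem:test}
If an algebra has a finite chain of ideals whose successive quotients are layers, then it is semisimple if and only if every pairing is invertible.
\end{lemma}
\begin{proof}
In a semisimple algebra each such quotient has an identity, which is an inverse of $\Gamma$. If $\Gamma$ is invertible, then $x\mapsto x\Gamma$ identifies the layer with the semisimple algebra $\operatorname{Mat}_\cB(\C H)$. If this holds for all layers, the radical is zero.
\end{proof}

An orthogonal set of roots is \emph{admissible} if, whenever three of its roots lie in a subsystem $\sD_4$, it contains the fourth root of that subsystem orthogonal to them. We use the following results of \cite[Theorem~3.6, Propositions~4.7 and~4.9, Corollary~5.5, Table~3]{CFW}.

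\begin{theorem}[Cohen--Frenk--Wales]
The algebra $\Br(\Phi)$ has one layer for each $W$-orbit $\cB$ of admissible sets. To it belongs a module $V=\bigoplus_{Y\in\cB}V_Y$ with $wV_Y=V_{wY}$. The stabilizer of $Y$ acts on $V_Y$ by the regular representation of a quotient $H$, onto which $W(Y^\perp)$ maps. The reflections $r_a$ with $a\in Y$ act trivially on $V_Y$, and
\begin{equation}\label{eq:rule}
 e_a|_{V_Y}=\begin{cases}\delta,&a\in Y,\\0,&a\perp Y,\\ r_br_a,&\text{for any }b\in Y\text{ with }b\sim a.\end{cases}
\end{equation}
The pairing of the layer is the matrix of $\Gamma=\sum_{Y\in\cB}e_Y$ on $V$.
\end{theorem}

If $|Y|=1$, then $H=W(Y^\perp)$. In type $\sD_n$, an admissible set either contains no two mates, or consists of $t$ mate pairs and has $H=\Sy_{n-2t}$. In type $\sE$ the nonempty orbits are
\[
\begin{array}{c|ccc|ccccc|cccc}
\Phi&\multicolumn{3}{c|}{\sE_6}&\multicolumn{5}{c|}{\sE_7}&\multicolumn{4}{c}{\sE_8}\\\hline
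|Y|&1&2&4&1&2&3&4&7&1&2&4&8\\
Y^\perp&\sA_5&\sA_3&\varnothing&\sD_6&\sA_1\sD_4&\sD_4&\sA_1^3&\varnothing&\sE_7&\sD_6&\sD_4&\varnothing
\end{array}
\]
Here $H=\Sy_3$ for pairs in $\sE_6$ and for four-sets in $\sE_8$. Since $e_YV\subseteq V_Y$, the kernel of $\Gamma$ is $K=\bigcap_Y\ker e_Y$.

In types $\sB_n,\sF_4,\sG_2,\sH_3,\sH_4$, the folded algebra has a basis consisting of the ambient matrix entries with both indices in a subset $\cB'\subseteq\cB$ and with value in a subgroup $H'\le H$. See \cite[Theorem~1.1]{CL}, \cite[Corollaries~5.1--5.2]{LiuF}, \cite[Theorem~6.1]{LiuG} and \cite[Theorem~4.4 and Section~5]{LiuH}. In the first three types, $\cB'$ consists of the $\sigma$-fixed sets. The folded pairing is therefore the principal submatrix of $\Gamma$ on $\cB'$. It is invertible over $\C H'$ if and only if it is invertible over $\C H$. Thus we have to test
\[
 \Gamma'=\sum_{Y\in\cB'}e_Y\quad\text{on}\quad V'=\bigoplus_{Y\in\cB'}V_Y .
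\]
Its kernel $K'$ is the annihilator of the layer in $V'$, and so is a submodule for the folded algebra.

\begin{lemma}\label{lem:transport}
Let $a\in Y$ and $c,c'\sim a$.
\begin{enumerate}
\item On $V_{r_cY}$ we have $e_a=r_c$.
\item If $r_cY=r_{c'}Y$, then $r_c=r_{c'}$ on $V_Y$.
\item If $Y$ is a nonempty union of mate pairs in a subsystem $\sD_n$, $n\ge3$, then the even sign changes of $\sD_n$ act trivially on $V_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $b=r_ca$ in \eqref{eq:rule}. As $r_a$ is trivial on the image, $e_a=r_ar_br_a=r_c$. This gives (1), and (2) follows by taking inverses. For (3), apply (2) to $c,c'=\eps_i\pm\eps_k$, where $\eps_i\pm\eps_j\in Y$ and $k\ne i,j$.
\end{proof}

\subsection{Singleton layers}
For a subsystem $\Psi$ and a root $a\in\Psi$, put
\[
 \Omega_\Psi=\sum_{c\in\Psi}r_c,\qquad
 M_a^\Psi=\sum_{c\in\Psi,\ c\sim a}r_c=\Omega_\Psi-\Omega_{\Psi\cap a^\perp}-r_a .
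\]
The element $\Omega_\Psi$ acts on an irreducible $W(\Psi)$-module $\lambda$ by a scalar $\omega_\lambda$. Let $S(\Phi)$ be the set of eigenvalues of $-M_a^\Phi$ on the $r_a$-fixed vectors of $W$-modules. Thus
\begin{equation}\label{eq:S}
 S(\Phi)=\{1+\omega_\eta-\omega_\lambda:\ 1\otimes\eta\text{ occurs in }\lambda|_{\langle r_a\rangle\times W(a^\perp)}\}.
\end{equation}

\begin{lemma}\label{lem:single}
The singleton layer is singular if and only if $\delta\in S(\Phi)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transport}(1), $\Gamma=\delta+M_a^\Phi$ on $V_{\{a\}}$. Hence $\Gamma$ acts on the $\lambda$-isotypic part of $\Ind(1\otimes\eta)$ by $\delta+\omega_\lambda-\omega_\eta-1$. Apply Frobenius reciprocity.
\end{proof}

\subsection{One equation for each root}
For a root $c\notin Y$, let $n_Y(c)$ be the number of $b\in Y$ with $b\sim c$.

\begin{proposition}\label{prop:main}
Suppose that $\Gamma$ is singular. Then there are $Y\in\cB$, a proper subset $X\subset Y$, and a nonzero vector $v$ in a $W(X^\perp)$-module with the following properties.
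\begin{enumerate}
\item Each element of $W(X^\perp)$ that acts trivially on $V_Y$ fixes $v$.
\item For every $a\in Y\setminus X$,
\[
 (\delta+L_a)v=0,\qquad\text{where}\quad L_a=\sum_{c\perp X,\ c\sim a}\frac{r_c}{n_Y(c)}.
\]
\item If a parabolic subsystem $\Psi\subseteq X^\perp$ meets every member of $\cB$ that contains $X$, then $\Br(\Psi)$ is not semisimple.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an orthogonal set $X$, possibly empty, that is maximal subject to $U=e_XK\ne0$. Then $U$ is stable under $W(X^\perp)$, is killed by every $e_a$ with $a\perp X$, and lies in $V^X=\bigoplus_{Y\supseteq X}V_Y$. Choose $Y$ and $\phi\in V_Y^*$ such that $v\colon u\mapsto\phi(u_Y)$ is nonzero on $U$. We have $X\ne Y$ because $e_YK=0$. The vector $v\in U^*$ satisfies (1).

Fix $a\in Y\setminus X$. Besides $V_Y$, the summands that $e_a$ maps onto $V_Y$ are the $V_{Y'}$ with $Y'=r_cY$ and $c\sim a$, and there $e_a=r_c$. The roots $c$ giving a fixed $Y'$ correspond, by $b=r_ca$, to the roots $b\in Y'$ with $b\sim a$. Their number is $n_Y(c)$, since $r_ar_c$ sends $Y'$ to $Y$ and $a$ to $c$. Moreover, $Y'$ contains $X$ exactly when $b$, or equivalently $c$, is orthogonal to $X$. Hence
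\[
 0=(e_au)_Y=\bigl((\delta+L_a)u\bigr)_Y\qquad(u\in U).
\]
This proves (2), as reflections are involutions.

In (3), the $\Br(\Psi)$-module $V^X$ is spanned by the images of the $e_a$ with $a\in\Psi$. It therefore has no nonzero quotient killed by all these elements, although $U$ is such a submodule.
\end{proof}

The group $W(Y^\perp)$ commutes with each $L_a$ and normalizes the group in (1). We may therefore assume that $v$ lies in an irreducible module $\lambda$ and is isotypic for $W(Y^\perp)$. Adding the equations in (2) gives
\begin{equation}\label{eq:sum}
 |Y\setminus X|\,(1-\delta)\,v=(\omega_\lambda-\Omega_{Y^\perp})\,v .
\end{equation}
Thus $\delta$ is rational. By \eqref{eq:rule}, $\det\Gamma$ is a monic integral polynomial in $\delta$, so $\delta$ is an integer.

\section{Classical types}\label{s:classical}

\subsection{Type \texorpdfstring{$\sA_{n-1}$}{A}}
This case is the classical criterion of \cite{Rui} and \cite[Theorem~2.3 and Lemma~2.4]{RS}.

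\begin{theorem}[Rui, Rui--Si]\label{thm:A}
For $n\ge2$ and $\delta\ne0$, the algebra $B_n(\delta)$ is semisimple if and only if $\delta\notin Z(n)$. The set $Z(n)$ consists of the numbers $1-x_1-x_2$, where $x_1,x_2$ are the contents of two boxes, not in the same column, added to a partition of size at most $n-2$.
\end{theorem}

In particular $0\in Z(2)\subseteq Z(3)\subseteq\cdots$. We also need Young's rule. A vector of type $\theta\vdash n-2$ fixed by $(n-1,n)$ exists in the Specht module of $\nu\vdash n$ exactly when $\nu/\theta$ consists of two boxes not in the same column. Then $\theta$ occurs once among such vectors, and on it
\begin{equation}\label{eq:young}
 N:=\sum_{i\le n-2}\bigl((i,n-1)+(i,n)\bigr)\quad\text{acts by}\quad x_1+x_2-1 .
\end{equation}

\subsection{Types \texorpdfstring{$\sB_n$ and $\sD_n$}{B and D}}

\begin{lemma}\label{lem:D}
Let $a,a'$ be mates in $\sD_k$, $k\ge2$. The eigenvalues of $M_a^{\sD_k}$ on $r_a$-fixed vectors arise by adding two boxes to a bipartition of $k-2$. They are $2(x_1+x_2-1)$ for boxes in different columns of one partition, where $r_{a'}=1$, and $2(x_1+x_2)$ for one box in each partition, where $r_{a'}=-1$. Consequently
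\[
 2Z(k)\subseteq S(\sD_k)\subseteq Z(k)\cup2Z(k).
\]
\end{lemma}
\begin{proof}
We may induce to $W(\sB_k)$ and take $a=\eps_{k-1}-\eps_k$. The element $\sum_{i<j}(r_{\eps_i-\eps_j}+r_{\eps_i+\eps_j})$ acts on a seminormal basis vector by twice the content of box $j$ \cite{Ram}. Its sum over $j=k-1,k$ is $M_a^{\sD_k}+r_a+r_{a'}$. The sign change $r_ar_{a'}$ acts by $1$ if the last two boxes lie in the same partition, and by $-1$ otherwise. This gives the eigenvalues.

The first kind contributes exactly $2Z(k)$ to $S(\sD_k)$. The second contributes numbers $2j$ with $|j|\le k-2$. If $j\notin Z(k)$, then $j<0$, so $2j$ is an even integer in $[4-2k,0]$ and lies in $Z(k)$.
\end{proof}

\begin{theorem}\label{thm:BD}
The algebra of type $\sD_n$ is semisimple if and only if $\delta\notin Z(n)\cup2Z(n)$. The algebra of type $\sB_n$ is semisimple if and only if $\delta\notin Z(n+1)\cup2Z(n)$.
\end{theorem}
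\begin{proof}
Consider the layer of $\sD_n$ with $t$ mate pairs. Sign changes act trivially on it, so \eqref{eq:rule} is the $t$-arc module of $B_n(\delta)$, with both $e_{\eps_i\pm\eps_j}$ acting as the ordinary contraction. Its pairing is $\delta^t$ times the ordinary one. Hence some mate layer is singular exactly when $\delta\in Z(n)$.

Suppose that a layer without mates is singular. Take $X,Y,v$ from Proposition~\ref{prop:main}, and fix $a\in Y\setminus X$. A root $c$ occurring in $L_a$ joins an index of $a$ either to an index not used by $Y$, or to an index of another root $b\in Y\setminus X$. In the first case $n_Y(c)=1$. In the second, $n_Y(c)=2$, and $c'=r_ar_bc$ joins the other indices of $a$ and $b$. Since $r_cY=r_{c'}Y$, Lemma~\ref{lem:transport}(2) gives $r_cv=r_{c'}v$. Therefore $L_av=M_a^\Psi v$, where $\Psi\cong\sD_k$ is obtained by discarding the indices of $X$ and one index of each $b$. Thus
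\[
 \delta\in S(\sD_k)\subseteq Z(n)\cup2Z(n).
\]
Conversely, the singleton layer is singular for $\delta\in2Z(n)$. This settles type $\sD_n$.

In type $\sB_n$, the automorphism $\sigma$ negates one coordinate of $\sD_{n+1}$. It fixes all unions of mate pairs, and their layers contribute $Z(n+1)$. The other fixed sets are the sets without mates in the complementary $\sD_n$. For these, $V'$ is a $\Br(\sD_n)$-module obeying \eqref{eq:rule}, which is all that the preceding paragraph uses. They contribute a set between $2Z(n)$ and $Z(n)\cup2Z(n)$. Finally, $Z(n)\subseteq Z(n+1)$.
\end{proof}

\subsection{Type \texorpdfstring{$\sC_n$}{C}}
This algebra has as a basis the mirror-symmetric Brauer diagrams on $2n$ strands \cite[Theorem~1.1]{CLY}. We use the change of basis of \cite{LL}, but make it once in the algebra; compare \cite{BCD}.

\begin{theorem}\label{thm:C}
The algebra of type $\sC_1$ is semisimple. For $n\ge2$, the algebra of type $\sC_n$ is semisimple if and only if $Q_+,Q_-\notin Z(n)$.
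\end{theorem}
\begin{proof}
Fold each diagram along the mirror. A self-conjugate arc becomes a stub, and a conjugate pair of strands becomes one strand, labelled $s$ if it crosses the mirror and $1$ otherwise. We have $s^2=1$, and a stub absorbs $s$. A closed strand has value $\delta^2$ or $\delta$ according as its label is $1$ or $s$. Two stubs that meet give $\delta$.

Let $f$ be a strand cut into two stubs. Then
\[
 p_0=f/\delta,\qquad p_+=\tfrac12(1+s)-p_0,\qquad p_-=\tfrac12(1-s)
\]
are orthogonal idempotents. The last two kill stubs, and a closed strand labelled $p_\pm$ has value $Q_\pm$. Labelling strands by $p_\pm$ instead of $1,s$ is a block triangular change of basis.

In the new basis each vertex has a colour $0$, $+$ or $-$, and a product vanishes unless the middle colours agree. The layers are indexed by the numbers $i,j$ of through strands of colours $+$ and $-$. The pairing is a direct sum over the colourings of a row. A colouring with $u$ plus signs and $w$ minus signs contributes
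\[
 \delta^{n-u-w}\,\Gamma_{u,i}(Q_+)\otimes\Gamma_{w,j}(Q_-),
\]
where $\Gamma_{u,i}(z)$ is the pairing of $B_u(z)$ with $i$ through strands. So the algebra is semisimple exactly when $B_u(Q_+)$ and $B_u(Q_-)$ are semisimple for all $u\le n$. Now apply Theorem~\ref{thm:A}, noting that $B_2(0)$ is not semisimple and $0\in Z(n)$.
\end{proof}

\section{Exceptional and dihedral types}\label{s:exc}

\subsection{Simply laced exceptional types: singleton spectra}\label{ss:E}
The character tables \cite{Fr1,Fr2} give the following values of $|\omega_\lambda|$:
\begin{equation}\label{eq:omega}
\begin{aligned}
 \sE_6:&\quad 0,4,6,9,12,18,24,36,\\
 \sE_7:&\quad 0,3,5,7,9,13,15,17,21,27,33,35,45,63,\\
 \sE_8:&\quad 0,6,8,10,12,15,18,20,22,24,30,36,40,42,48,60,72,90,120.
\end{aligned}
\end{equation}
Put $S_\kappa=S(\sE_\kappa)\setminus\{0\}$. The pairs $(\lambda,\eta)$ in \eqref{eq:S} are listed in the induce/restrict matrices of \cite{Al} for $\sA_5\sA_1\subset\sE_6$, $\sD_6\sA_1\subset\sE_7$ and $\sE_7\sA_1\subset\sE_8$. The resulting sets, which are those of \cite{LL}, have $17$, $26$ and $40$ elements:
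\begin{align*}
 S_6=\{&-20,-14,-12,-8,-6,-5,-4,-3,-2,1,2,4,5,6,7,8,10\},\\
 S_7=\{&-32,-24,-20,-16,-14,-12,-10,-8,-6,-5,-4,-3,-2,-1,\\
       &1,2,3,4,5,6,7,8,10,12,14,16\},\\
 S_8=\{&-56,-44,-36,-32,-26,-24,-20,-18,-16,-14,-12,-11,-10,-9,-8,-7,\\
       &-6,-5,-4,-2,-1,1,2,3,4,6,7,8,9,10,11,12,13,14,16,18,20,22,26,28\}.
\end{align*}

\begin{theorem}\label{thm:E}
The algebra $\Br(\sE_\kappa)$ is semisimple if and only if $\delta\notin S_\kappa$.
\end{theorem}

By Lemma~\ref{lem:single}, it remains to show that $\delta\in S_\kappa$ whenever a layer with $|Y|\ge2$ is singular. Take $X,Y,v$ from Proposition~\ref{prop:main}, and treat $\kappa=6$ first. Note that
\begin{equation}\label{eq:incl}
 Z(4)\subset S_6\cup\{0\},\qquad Z(6)\cup2Z(6)\subset(S_7\cap S_8)\cup\{0\},\qquad S_6\subset S_7 .
\end{equation}
Suppose that $|X|\ge2$, or that $|X|=1$ and $\kappa=7$. Then the components of $X^\perp$ have types $\sA_1,\sA_3$ if $\kappa=6$, and types $\sA_1,\sD_4,\sD_6$ otherwise. Proposition~\ref{prop:main}(3) with $\Psi=X^\perp$, together with Section~\ref{s:classical} and \eqref{eq:incl}, gives $\delta\in S_\kappa$. We may thus assume that $X=\varnothing$, or that $|X|=1$ and $\kappa\ne7$.

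\subsection{Type \texorpdfstring{$\sE$}{E}: Sets of at least three roots}

\emph{Maximal sets.} Here $Y^\perp=\varnothing$, so $\delta=1-\omega_\lambda/|Y\setminus X|$ by \eqref{eq:sum}. The pair $(X^\perp,|Y\setminus X|)$ is $(\sA_5,3)$, $(\sE_6,4)$, $(\sE_7,7)$ or $(\sE_8,8)$. Use \eqref{eq:omega}, and the values $|\omega_\lambda|=0,3,5,9,15$ for $\sA_5$. The nonzero integers obtained lie in
\[
 \{-14,-8,-5,-4,-2,1,2,4,6,7,10\}\subset S_6\cap S_7\cap S_8,
\]
except for $16\in S_8$ in the last case.

\smallskip
\emph{Triples in $\sE_7$, and four-sets in $\sE_8$ with $|X|=1$.} In both cases $X^\perp=\sE_7$ and $Y\setminus X=\{a,b,z\}$ has perpendicular system $\sD_4$. Every other root of $\sE_7$ is nonorthogonal to none or exactly two of $a,b,z$. Let $D_a,D_b,D_z$ be the sums of the reflections whose roots are orthogonal to $a$ only, to $b$ only, and to $z$ only. Then $L_a=\frac12(D_b+D_z)$, and similarly for $b$ and $z$. The three equations force $D_zv=-\delta v$. But $D_z=M_a^{\sD_6}$ for the subsystem $\sD_6=z^\perp$ of $\sE_7$. So $\delta\in S(\sD_6)$, and Lemma~\ref{lem:D} and \eqref{eq:incl} apply.

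\smallskip
\emph{Four-sets in $\sE_7$.} Each signed half-sum of the four roots of such a set is a root. Since roots have coefficient $0$ or $\pm1$ at the simple root outside $\sE_6$, one of the four lies in $\sE_6$. Proposition~\ref{prop:main}(3) now gives $\delta\in S_6\subset S_7$.

\smallskip
\emph{Four-sets in $\sE_8$ with $X=\varnothing$.} Write $Y=\{a,a_1,a_2,a_3\}$. Its half-sum is a root, so every other root is nonorthogonal to an even number of its members. Hence
\[
 L_a=\tfrac12(M_1+M_2+M_3)+\tfrac14L',
\]
where $L'$ is a sum of eight reflections and $M_j=M_a^{\Psi_j}$. Here $\Psi_j\cong\sD_6$ is perpendicular to $Y\setminus\{a,a_j\}$, and $a,a_j$ are mates in it. The group $W(Y^\perp)=W(\sD_4)$ acts on $v$ through $H=\Sy_3$. So the type of $v$ is inflated from one of the representations $(4),(2^2),(1^4)$ of $\Sy_4$, on which $\Omega_{Y^\perp}=12,0,-12$. By \eqref{eq:sum}, in these three cases
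\[
 \delta=4-x,\quad 1-x,\quad -2-x,\qquad\text{with } |x|\in\{0,2,3,5,6,9,10,12,15,18,30\}.
\]
The only nonzero values outside $S_8$ are $19,31,34$, and $-17,-29$ in the last two cases. By Lemma~\ref{lem:D}, the eigenvalues of $M_j$ on vectors of the given type fixed by $r_a$ and $r_{a_j}$ are at least $-8$. In the last two cases they are at most $8$. Take the invariant inner product of $(\delta+L_a)v=0$ with $v$. This gives $\delta\le14$, and $\delta\ge-14$ in the last two cases, which excludes all five values.

\subsection{Type \texorpdfstring{$\sE$}{E}: Pairs}
Let $Y=\{a,b\}$. The roots $c$ with $(c,a+b)$ even form a subsystem $\Phi_0$ of type $\sD_5$, $\sD_6\sA_1$ or $\sD_8$. In its component $\sD_n$ we have $a,b=\eps_{n-1}\pm\eps_n$. For $\kappa=7$, let $z$ be the root of the component $\sA_1$; then $r_zv=\pm v$. By Lemma~\ref{lem:transport}(3), $v$ is fixed by the even sign changes lying in $W(X^\perp)$. Its type for $W(\sD_{n-2})$ is therefore a partition $\theta\vdash n-2$. Put
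\[
 G=\Omega_\Phi-\Omega_{\Phi_0}=M_a^{b^\perp}+M_b^{a^\perp}.
\]
Inflate $\nu\vdash n$ to $W(\Phi_0)$, with $r_z$ acting trivially. On each constituent $\lambda$ of $\Ind_{W(\Phi_0)}^W\nu$, let $G$ also denote the scalar $\omega_\lambda-\omega_\nu$. Table~\ref{tab:G} lists these scalars, with their multiplicities as subscripts; the constituents are given in \cite{Al}. Tensoring with the sign character conjugates $\nu$ and negates $G$ and $r_z$, which accounts for the omitted cases. The last two columns list the values \eqref{eq:young} of $N$ on $\nu$ and on its conjugate $\nu'$.

\begin{table}[ht]
\caption{Eigenvalues for the pair layers.}\label{tab:G}
\small
$\begin{array}{lllll}
\toprule
\Phi&\nu&G&N\text{ on }\nu&N\text{ on }\nu'\\\midrule
\sE_6&5&16_1,\ 4_6,\ -2_{20}&6&\\
&41&8_{20},\ -1_{64},\ -4_{24}&4,1&-3\\
&32&8_{15},\ 2_{60},\ -4_{60}&1,-2&-3\\
&31^2&4_{81},\ -4_{81}&2,-1&2,-1\\\midrule
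\sE_7&6&32_1,\ 4_{27},\ -4_{35}&8&\\
&51&16_{27},\ 2_{120},\ -4_{168}&6,2&-4\\
&42&16_{35},\ 4_{168},\ -2_{280},\ -8_{84}&4,2,-2&-4\\
&41^2&8_{210},\ -4_{420}&4,0&2,-2\\
&3^2&8_{105},\ -4_{210}&0&-4\\
&321&8_{280},\ -1_{512},\ -8_{216}&1,-1,-3&1,-1,-3\\
&2^3&8_{84},\ -2_{216},\ -16_{15}&-4&0\\
&31^3&8_{105},\ 2_{336},\ -8_{189}&2,-2&4,0\\
&2^21^2&4_{378},\ -8_{189}&-4&4,2,-2\\
&21^4&4_{189},\ -4_{105},\ -16_{21}&-4&6,2\\
&1^6&2_{56},\ -16_7&&8\\\midrule
\sE_8&8&64_1,\ 4_{84},\ -8_{50}&12&\\
&71&32_{35},\ 8_{210},\ -4_{700}&10,4&-6\\
&62&32_{84},\ 8_{300},\ 2_{1344},\ -8_{972}&8,4,-2&-6\\
&61^2&16_{567},\ -4_{2268}&8,2&2,-4\\
&53&16_{700},\ -2_{2240},\ -8_{840}&6,4,0&-6\\
&4^2&32_{50},\ 4_{972},\ -4_{700},\ -16_{168}&2&-6\\
&521&16_{1344},\ 1_{4096},\ -8_{3200}&6,3,1,-3&1,-3,-5\\
&51^3&16_{525},\ 4_{2100},\ -8_{2100}&6,0&4,-2\\
&431&16_{1050},\ 4_{4200},\ -8_{4200}&3,0,-2&0,-2,-5\\
&42^2&16_{972},\ 2_{3200},\ -4_{2688},\ -16_{700}&4,1,-4&0,-3\\
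&421^2&8_{6075},\ -8_{6075}&4,2,-1,-4&4,2,-1,-4\\
&3^22&8_{2835},\ -8_{2835}&-1,-4&-1,-4\\
\bottomrule
\end{array}$
\end{table}

Let $\Sigma_\theta$ be the spectrum of $M_a^{b^\perp}$ on $r_a$-fixed vectors of type $\theta$.
\begin{itemize}
\item For $\kappa=6$ we have $b^\perp=\sA_5$, and $\theta=(3),(21),(1^3)$ inflate to the representations $(4),(2^2),(1^4)$ of $W(\sD_3)=\Sy_4$. By \eqref{eq:young}, $\Sigma_\theta$ is $\{8,2,-2\}$, $\{4,-1,-4\}$ or $\{2,-4\}$, respectively.
\item For $\kappa=7$ we have $b^\perp=\sD_6$, so $\Sigma_\theta$ consists of even integers by Lemma~\ref{lem:D}.
\item For $\kappa=8$ we have $b^\perp=\sE_7$. In that system $G=M_z^{\sE_7}$, so $\Sigma_\theta$ is the list of values of $G$ in row $\theta$ of the $\sE_7$ block.
\end{itemize}
If $X=\{b\}$, then $L_a=M_a^{b^\perp}$, so $-\delta\in\Sigma_\theta$. For $\kappa=6,8$ this gives $\delta\in S_\kappa$.

Now let $X=\varnothing$. The roots nonorthogonal to both $a$ and $b$ are $\eps_i\pm\eps_{n-1}$ and $\eps_i\pm\eps_n$, with $i\le n-2$. As sign changes fix $v$, the two equations of Proposition~\ref{prop:main} read
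\begin{equation}\label{eq:pair}
 (\delta+N+M_a^{b^\perp})v=0,\qquad(\delta+N+M_b^{a^\perp})v=0 .
\end{equation}
Their average is $(\delta+N+G/2)v=0$. Decompose $v=\sum v_\nu$ according to the action of $\Sy_n$ on the vectors fixed by the sign changes. Both $N$ and $G$ act on $v_\nu$ by scalars, so $\delta=-N-G/2$ whenever $v_\nu\ne0$.

In each row of Table~\ref{tab:G}, form $-N-G/2$ from the fourth column and $-N+G/2$ from the fifth. Every nonzero integer obtained lies in $S_\kappa$, apart from the following:
\[
\begin{array}{c|c|c|c|c|c}
\kappa&\delta&\theta&\nu&G/2&\Sigma_\theta\\\hline
6&-1,\ 3&21&31^2&2,\ -2&4,-1,-4\\
7&-7&31&51&1&\text{even}\\
7&-7&4&6&-1&\text{even}\\
8&-3&42&53&-1&16,4,-2,-8\\
8&5&2^21^2&2^31^2&1&4,-8\\
8&-3,\ 5&321&421^2\text{ or }3^22&4,\ -4&8,-1,-8
\end{array}
\]
In each case $\delta$ and $\theta$ determine the value of $G$, so $v$ itself is an eigenvector of $G$. Subtracting the equations \eqref{eq:pair} gives
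\[
 M_a^{b^\perp}v=M_b^{a^\perp}v=(G/2)\,v .
\]
Thus $G/2\in\Sigma_\theta$, which is false in every line. This completes the proof of Theorem~\ref{thm:E}.\qed

\subsection{Folded type \texorpdfstring{$\sF_4$}{F4}}\label{ss:F}
Let $S_F$ consist of $-8,-4,-2,-1,1,2,3,4$ and the roots of
\[
 \delta^2+5\delta-8,\quad\delta^2-3\delta+8,\quad\delta^2-\delta-8,\quad
 \delta^3+7\delta^2+14\delta+32,\quad\delta^3-2\delta^2+5\delta-16 .
\]

\begin{theorem}\label{thm:F}
The algebra of type $\sF_4$ is semisimple if and only if $\delta\notin S_F$.
\end{theorem}
\begin{proof}
The $\sigma$-fixed roots of $\sE_6$ form the system $\sD_4$ of long roots of $\sF_4$. The twelve short roots fall into three classes, each an orthogonal basis. The $i$th class gives coordinates $\eps_1,\dots,\eps_4$ on $\sD_4$. They extend to coordinates on a subsystem $\Phi_i\cong\sD_5$ of $\sE_6$, in which $\sigma$ negates $\eps_5$. By \cite[Proposition~3.2]{LiuF}, the nonempty fixed admissible sets are the twelve long roots, the thirty mate pairs of $\Phi_1,\Phi_2,\Phi_3$, and thirty-nine four-sets. Call a pair \emph{short} if it involves $\eps_5$, and \emph{long} otherwise. Each fixed four-set contains a long pair.

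\smallskip
\emph{Singletons.} Here $\Gamma'$ is the singleton pairing of $\sD_4$. By Lemma~\ref{lem:D}, it is singular at $-8$, and it is invertible outside $Z(4)\cup2Z(4)\subset S_F\cup\{0\}$.

\smallskip
\emph{Four-sets.} Let $\delta\notin S_F$, so that $\Br(\sD_4)$ is semisimple. Then $K'$ is a quotient of $V'$ as a $\Br(\sD_4)$-module. The images of the $e_Y$, for long pairs $Y$, span $V'$. So if $K'\ne0$, then $e_YK'\ne0$ for some long pair $Y$. This subspace of $K'$ is supported on the three four-sets containing $Y$. On these the pairing is $\delta^3((\delta-1)I+J)$, which is invertible for $\delta\ne1,-2$. Hence $K'=0$.

\smallskip
\emph{Pairs.} Write $V'=V_1\oplus V_2\oplus V_3$ according to the $\Phi_i$. As in Theorem~\ref{thm:BD}, $V_i$ is the one-arc module of $B_5(\delta)$. It is a sum of modules $\Ind_{\Sy_3\times\Sy_2}^{\Sy_5}(\theta\otimes1)$ with $\theta\vdash3$. The diagonal block of $\Gamma'$ is $\delta(\delta+N)$, where $N$ acts on each constituent $\nu$ by \eqref{eq:young}.

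A long pair lies in every $\Phi_j$, and $V_j$ is stable under $\Br(\Phi_j)$. So the entries between a long pair and a pair of another class vanish, in both orders since the pairing is symmetric. Two short pairs of different classes span $\sA_2\sA_2$. By Lemma~\ref{lem:transport}(1), their entry is given by the short reflection of $W(\sF_4)$ that exchanges them. The four short reflections of class $i$ are sign changes in $\Phi_i$ and act trivially on $V_i$. Therefore
\[
 \Gamma'=\delta(\delta+N)+RP,
\]
where $P$ is the projection onto the short pairs, and $R$ is the sum of the twelve short reflections minus $4$.

The $W(\sF_4)$-module $V'$ is induced from $V_1$, on which the stabilizer $W(\sB_4)$ acts through $\Sy_4$. We compute $R$ on the module induced from $\mu\vdash4$. The short reflections of one class exchange the summands of the other two classes, and their pairwise products act on those summands as the Klein four-group. Hence $R=0$ for $\mu=(31),(21^2)$, where this group has no fixed vectors. For the other three $\mu$, the reflections of a class act alike. Choosing representatives that generate $\Sy_3$, we get $R=4(J-I)$, with eigenvalues $8$ and $-4$.

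It remains to test $\delta(\delta+N)+\rho P$ on the $\mu$-multiplicity space of $\Ind(\theta\otimes1)$, for each eigenvalue $\rho$ of $R$. On this space $P$ has rank one if $\theta\subset\mu$, and is zero otherwise. The blocks with $\rho P=0$ give the roots $\delta=-N$ for $\nu\ne(5)$. These are $-4,-2,-1,1,2,3$, and all occur, because each relevant $\nu$ contains $(31)$ or $(21^2)$.

Three blocks remain. On a short pair $\{j,5\}$, the terms of $N$ leading to short pairs are the transpositions $(j,k)$ with $k\le4$. Their sum is a Jucys--Murphy element of $\Sy_4$, so $PNP=xP$, where $x$ is the content of $\mu/\theta$. The trace and determinant of $N$ now give
\[
\begin{array}{c|c|c|c|l}
\theta&\mu&\text{eigenvalues of }N&x&\text{determinant}\\\hline
3&4&6,\ 1&3&\delta\,[\delta(\delta+6)(\delta+1)+\rho(\delta+4)]\\
21&2^2&1,\ -3&0&\delta\,[\delta(\delta+1)(\delta-3)+\rho(\delta-2)]\\
1^3&1^4&-3&-3&\delta(\delta-3)+\rho
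\end{array}
\]
Omit the initial factors $\delta$ in the first two rows. For $\rho=8$ we obtain the two cubics and $\delta^2-3\delta+8$. For $\rho=-4$ we obtain $(\delta+2)(\delta^2+5\delta-8)$, $(\delta-1)(\delta^2-\delta-8)$ and $(\delta+1)(\delta-4)$. Together with $-8$, the roots found are exactly $S_F$.
\end{proof}

\subsection{Triality-folded type \texorpdfstring{$\sG_2$}{G2}}\label{ss:G}
The nonempty admissible sets of $\sD_4$ fixed by triality are the three roots of a subsystem $\sA_2$ and the three maximal sets. The first pairing is the singleton pairing of $\sA_2$, and $S(\sA_2)=\{-2,1\}$. The second is $\delta^3((\delta-1)I+J)$, of order three. So the algebra is semisimple if and only if $\delta\notin\{-2,1\}$.

\subsection{Folded type \texorpdfstring{$\sH_3$}{H3}}
We begin with facts common to $\sH_3$ and $\sH_4$ \cite[Sections~3--5]{LiuH}. Put $t=\delta^2$, and let $W$ now denote the folded Coxeter group. Its roots correspond to orthogonal pairs $X$ that partition the ambient roots; we write $r_X$ for the reflection. There are two layers besides the group algebra. The first is indexed by the roots $X$. Its group is the stabilizer of $X$ modulo $\langle r_X\rangle$ in type $\sH_3$, and modulo $\langle r_X,-1\rangle$ in type $\sH_4$. The second has trivial group and is indexed by the \emph{frames}, that is, the orthogonal bases of roots. Two orthogonal roots lie in a unique frame.

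Two nonorthogonal roots $X,X'$ are exchanged by a unique reflection $r\in W$, and they span an ambient $\sA_2\sA_2$ or $\sA_4$. We claim that $e_{X'}=r$ on $V_X$. In the first case this is Lemma~\ref{lem:transport}(1). In the second, the two-arc diagrams $X,X'$ on five points overlay to a path. So $e_{X'}$ acts as an element of $W(\sA_4)$, with no factor $\delta$. The stabilizer of $X$ in that group acts trivially by Lemma~\ref{lem:transport}(2), and the claim follows. As in Lemma~\ref{lem:single}, the first pairing is therefore singular exactly when
\begin{equation}\label{eq:H}
 t=1+\Omega_{X^\perp}-\Omega
\end{equation}
holds on a nonzero vector fixed by $r_X$, and also by $-1$ in type $\sH_4$. Here $\Omega$ is the sum of the reflections of $W$, and $\Omega_{X^\perp}$ the sum of those orthogonal to $X$.

The sum of the involutions of the alternating group $\Alt$ acts on an irreducible $\chi$ by $\omega_\chi=15,-5,0,3$ when $\dim\chi=1,3,4,5$.

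\begin{theorem}\label{thm:H3}
The algebra of type $\sH_3$ is semisimple if and only if $t\notin\{-12,-4,-1,1,3,4\}$.
\end{theorem}
\begin{proof}
We have $W=\Alt\times\{\pm1\}$. The stabilizer of $X$ meets $\Alt$ in a four-group. Take a vector in $\chi$ on which this four-group acts by a character $\psi$, and on which $-1$ acts by $y$. If $\psi$ is trivial, then $\dim\chi=1,4,5$, and $r_X=1$ forces $y=1$. So \eqref{eq:H} gives $t=3-\omega_\chi=-12,3,0$. If $\psi$ is nontrivial, then $\dim\chi=3,4,5$, both signs $y$ occur, and $t=-y(\omega_\chi+1)=\pm4,\pm1$.

The five frames are the unions of mate pairs of five edge-disjoint perfect matchings on six points. Any two of these matchings form a hexagon. Hence $e_X$ sends every frame not containing $X$ to the frame containing $X$, with coefficient one. The second pairing is $t^2((t-1)I+J)$, which is singular only for $t=1,-4$.
\end{proof}

\subsection{Folded type \texorpdfstring{$\sH_4$}{H4}}

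\begin{theorem}\label{thm:H4}
The algebra of type $\sH_4$ is semisimple if and only if
\[
 t\notin\{-44,-16,-14,-11,-8,-4,1,4,8,11,13,16\}.
\]
\end{theorem}
\begin{proof}
We have $W/\{\pm1\}=(\Alt\times\Alt)\rtimes\langle\tau\rangle$, where $\tau$ exchanges the factors. The sixty reflections are the conjugates of $\tau$. Take $r_X=\tau$. On $\tau$-fixed vectors of type $\chi$ for the diagonal $\Alt$, we have $\Omega_{X^\perp}=\omega_\chi$.

On an irreducible module $\alpha\otimes\beta\oplus\beta\otimes\alpha$ with $\alpha\ne\beta$, we have $\Omega=0$. Exactly the nontrivial $\chi$ occur in such modules, so \eqref{eq:H} gives $t=-4,1,4$. The other irreducible modules are $\alpha\otimes\alpha$, with $\tau$ acting as plus or minus the flip. There $\Omega=\pm60/\dim\alpha$, and the $\tau$-fixed space is $S^2\alpha$ or $\Lambda^2\alpha$. Naming representations by their degrees, we find
\[
\begin{array}{c|l|l|l|l}
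\alpha&S^2\alpha&t&\Lambda^2\alpha&t\\\hline
1&1&-44&0&\\
3&1+5&-4,-16&3&16\\
4&1+4+5&1,-14,-11&3+3'&11\\
5&1+4+5+5&4,-11,-8&3+3'+4&8,13
\end{array}
\]
These are the twelve stated values.

Suppose now that $K'\ne0$ in the layer of $75$ frames. If $e_XK'\ne0$ for some $X$, then the pairing on the five frames through $X$ is singular. It is a multiple of the pairing for $X^\perp=\sH_3$, so $t=1$ or $-4$. Otherwise, take $0\ne u\in K'$ killed by every $e_X$.

Relative to a frame $F'$, a root $X\notin F'$ is either orthogonal to one $X'\in F'$, or has coordinates $\frac12(\pm1,\pm1,\pm1,\pm1)$. In the first case $e_X$ sends $F'$ to the frame through $X$ and $X'$, by the calculation for $\sH_3$. In the second, $X$ lies in the unique $\sD_4$ containing $F'$. This unfolds to $\sD_4\sD_4$, and $e_X$ sends $F'$ to the frame through $X$ in that $\sD_4$. Both coefficients are one.

Let $s_X$ be the sum of the coordinates of $u$ at the five frames through $X$. Let $d_F$ be their sum at the three frames of the $\sD_4$ containing $F$. For $X\in F$ we obtain
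\[
 0=(e_Xu)_F=(t-4)u_F+d_F+\sum_{X'\in F\setminus\{X\}}s_{X'} .
\]
Comparing the four equations for $F$ shows that $s$ is constant on each frame. The orthogonality graph is connected, since one component contains all simple roots and is stable under the simple reflections. So $s$ is constant. If $s\ne0$, summing over all frames gives $t=-14$. If $s=0$, then $(t-4)u+d=0$. The map $u\mapsto d$ has eigenvalues $0$ and $3$, so $t=4$ or $1$. All these values are already in the list.
\end{proof}

\subsection{Dihedral types \texorpdfstring{$\sI_2(m)$}{I2(m)}}\label{ss:I}
The fold of type $\sI_2(4)$ is the fold of type $\sC_2$. Since $Z(2)=\{0\}$, Theorem~\ref{thm:C} gives the condition $\delta\notin\{-2,1\}$.

For the other models, number the vertices of a row by $\Z/m$, and let $\pi_i$ be the partial matching $x\leftrightarrow i-x$. Besides the $2m$ dihedral permutations, the basis consists of the following diagrams \cite{LiuI,LL}. For odd $m$, the top and bottom are any two of the $\pi_{2a}$, and there is one through strand. For $m=2k\ge6$, let $\bar\pi_{2a}$ be $\pi_{2a}$ with its free vertices $a,a+k$ joined. One layer has tops and bottoms $\pi_{2a}$, with either bijection of the free vertices. The other has tops and bottoms among the $2k$ perfect matchings $\pi_{2a+1},\bar\pi_{2a}$.

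Let $c_r(j)$ be the Ramanujan sum, the sum of the $j$th powers of the primitive $r$th roots of unity. For $q\mid n$ and a function $f$ of the divisors $d$ of $n$, put
\[
 \langle f\rangle_{n,q}=\sum_{d\mid n}f(d)\,c_{n/d}(n/q).
\]
This is the eigenvalue of the circulant matrix $\bigl(f(\gcd(a-b,n))\bigr)$ on a character of $\Z/n$ of order $q$. Write $k=Ln$, with $L$ a power of $2$ and $n$ odd, and define
\[
 P_{m,q}=\langle\delta^{(d-1)/2}\rangle_{m,q},\qquad
 Q^{(1)}_{k,q}=\langle\delta^{Ld-1}\rangle_{n,q},\qquad
 T_{k,q}=\begin{pmatrix}\langle\delta^d\rangle_{k,q}&\beta_q\\ \beta_q&\langle\delta^{d+[k/d\text{ even}]}\rangle_{k,q}\end{pmatrix}.
\]
Here $\beta_q=L\langle\delta^{(d+1)/2}\rangle_{n,q}$ for odd $q$, and $\beta_q=0$ for even $q$. The bracket $[\,\cdot\,]$ is $1$ if its condition holds and $0$ otherwise.

\begin{theorem}\label{thm:I}
For odd $m\ge3$, the algebra is semisimple if and only if $P_{m,q}\ne0$ for all $q\mid m$. For $m=2k\ge6$, it is semisimple if and only if $Q^{(1)}_{k,q}\ne0$ for all $q\mid n$ and $\det T_{k,q}\ne0$ for all $q\mid k$.
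\end{theorem}
\begin{proof}
The components of the overlay of $\pi_i$ and $\pi_j$ are the orbits of the group generated by the two reflections. They correspond to the orbits of $x\mapsto i-x$ on $\Z/\gcd(i-j,m)$. Those containing a free vertex are paths, and the others are loops.

For odd $m$, put $g=\gcd(a-b,m)$. The overlay of $\pi_{2a}$ and $\pi_{2b}$ has one path and $(g-1)/2$ loops. So the eigenvalues of the pairing are the $P_{m,q}$.

For $m=2k$, put $g=\gcd(a-b,k)$. The overlay of $\pi_{2a}$ and $\pi_{2b}$ has $g-1$ loops and two paths, each path a residue class modulo $2g$. The paths are through strands exactly when $a\not\equiv a+k\pmod{2g}$. This means that $k/g$ is odd, or equivalently $L\mid a-b$. Order the two free vertices of each matching by their least residues modulo $2L$. Through strands then preserve the order. The pairing is thus a sum of $L$ circulants with entries $\delta^{L\gcd(a'-b',n)-1}$, and its eigenvalues are the $Q^{(1)}_{k,q}$.

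In the last layer, $\pi_{2a+1}$ and $\pi_{2b+1}$ give $g$ loops. Closing the two paths above shows that $\bar\pi_{2a}$ and $\bar\pi_{2b}$ give $g+[k/g\text{ even}]$ loops. The matchings $\pi_{2a+1}$ and $\bar\pi_{2b}$ give $(h+1)/2$ loops, where
\[
 h=\gcd(2(a-b)+1,n)=\gcd\bigl(a-b+\tfrac{n+1}2,\,n\bigr).
\]
All four blocks are circulants on $\Z/k$. On a character of order $q$, the off-diagonal blocks have eigenvalues $\zeta\beta_q$ and $\zeta^{-1}\beta_q$ for some root of unity $\zeta$. The resulting $2\times2$ matrix has determinant $\det T_{k,q}$.
\end{proof}

By Lemma~\ref{lem:test}, this completes the proof of the Main Theorem.

\section*{Numerical data}
Tables of exceptional Weyl groups are used only in the proof of Theorem~\ref{thm:E}, for the values \eqref{eq:omega}, the lists $S_\kappa$, and the column $G$ of Table~\ref{tab:G}. Each entry is a value $\omega_\lambda$, or a difference of such values at a nonzero entry of a matrix in \cite{Al}. The lists $S_\kappa$ were first evaluated in \cite{LL}, from the same formula \eqref{eq:S}. They remain a table look-up here, and we claim no simplification of that step.

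The rows of Table~\ref{tab:G} admit a quick check. In types $\sE_6,\sE_7,\sE_8$, respectively, the subscripts in row $\nu$ add up to $27,63,135$ times $\dim\nu$. With these weights, $G$ has mean $0$ and mean square $16,32,64$.

\end{document}
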